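\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Gradient Estimates]{Gradient Estimates of Curvature Equations with General Oblique Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the gradient of a graph of prescribed curvature in terms of its oscillation, up to the boundary, under a general nonlinear oblique boundary condition. The domain is any bounded $C^3$ domain in any dimension, and no relation between the equation and the boundary condition is required. The result covers uniformly elliptic curvature equations, variational or not, and all concave homogeneous Weingarten equations, isotropic or not. It yields an existence theorem, and a gradient estimate for anisotropic mean curvature flow with any anisotropy and any contact angle in $(0,\pi)$.
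\end{abstract}

\maketitle

\section{Introduction}

A curvature equation for a graph loses ellipticity where the graph becomes steep, so its solvability rests on a gradient estimate. The interior estimate for the minimal surface equation in all dimensions is due to Bombieri, De Giorgi and Miranda \cite{BGM}. See \cite{GT,Wang} for prescribed mean curvature and Korevaar \cite{K87} for Weingarten equations.

Oblique boundary problems have mostly been treated one boundary condition at a time. Ural'tseva \cite{Ur}, Simon--Spruck \cite{SS} and Gerhardt \cite{Ger} solved the capillary problem for the mean curvature equation, and Korevaar \cite{K88} and Lieberman \cite{L88} found maximum principle proofs. Ma and Xu \cite{MX} settled the Neumann problem, answering a question in Lieberman's book \cite[p.~360]{L13}, and Xu--Xu \cite{XX} treated semilinear oblique conditions. For higher order curvatures, Deng--Ma \cite{DM} treated the contact angle condition, and Qiu \cite{Qiu} a Robin condition for scalar curvature over convex domains in $\R^3$. For anisotropic mean curvature flow in higher dimensions, the contact angle estimate of Cui--Yip \cite{CY} requires a strictly convex domain, a nearly isotropic energy and a nearly right angle.

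General nonlinear oblique conditions are understood for other classes of equations. These include uniformly elliptic equations (Lieberman--Trudinger \cite{LT}) and equations that remain elliptic in the direction of the gradient (Barles--Da Lio \cite{BD}). That is exactly the direction in which curvature equations degenerate. Lieberman's more recent general theory \cite{L18} also leaves out the capillary problem.

In this paper we prove one gradient estimate in which the curvature equation and the oblique condition can be chosen independently. For a function $u$ put
\begin{equation}\label{def}
\begin{gathered}
v=\sqrt{1+|Du|^2},\qquad N=\frac{(-Du,1)}{v},\\
S=I-\frac{Du\otimes Du}{v(1+v)},\qquad A[u]=\frac1v\,S\,D^2u\,S .
\end{gathered}
\end{equation}
The normal $N$ lies in the open upper hemisphere $\mathbb S^n_+$, and the eigenvalues of $A[u]$ are the principal curvatures of the graph. Let $\gamma$ be the inward unit normal to $\partial\Omega$ and $D'u=Du-u_\gamma\gamma$. We study
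\begin{align}
F(x,u,N,A[u])&=0&&\text{in }\Omega,\label{eq}\\
u_\gamma&=\psi(x,u,D'u)&&\text{on }\partial\Omega.\label{bc}
\end{align}

The function $F(x,z,N,A)$ is continuous on $\overline\Omega\times[-M_0,M_0]\times\mathbb S^n_+\times\mathrm{Sym}(n)$, nondecreasing in $A$, nonincreasing in $z$, and $C^1$ near its zero set. Write $G=(\partial F/\partial A_{ij})$ and $\T=\tr G$. At the zeros of $F$ we assume $\T>0$ and
\begin{gather}
\ip{GAe}{Ae}\ge L_1^{-1}\,\T\,\ip{Ae}{e}^2\quad\text{whenever } |e|=1,\ \ip{Ae}{e}<0,\label{F1}\\
|F_x|+|F_N|\le L_1\Big(\T+\sqrt{\T\tr(GA^2)}\Big).\label{F2}
\end{gather}
The function $\psi(x,z,p)\in C^1(\partial\Omega\times[-M_0,M_0]\times\R^n)$ satisfies
\begin{gather}
|\psi|+|\psi_x|+|\psi_z|\le L_2(1+|p|),\qquad |\psi_p|\le L_2,\label{B1}\\
\psi_z\ge0,\label{B2}\\
\psi-\ip{p}{\psi_p}=o(|p|)\quad\text{as }|p|\to\infty,\text{ uniformly in }(x,z).\label{B3}
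\end{gather}

\begin{Thm}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $\partial\Omega\in C^3$, and let $F$ and $\psi$ be as above. If $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ solves \eqref{eq}, \eqref{bc} and $|u|\le M_0$, then
\[
\sup_\Omega|Du|\le C\exp\big(K\osc_\Omega u\big).
\]
Here $K$ depends only on $n,\Omega,L_1,L_2$, and $C$ depends in addition on the rate in \eqref{B3}.
\end{Thm}

\begin{Rem}\label{examples}
We check in Section 2 that the theorem applies to the following equations.
\begin{itemize}
\item[(a)] Uniformly elliptic curvature equations: $F\in C^1$, $F_z\le0$, $L^{-1}I\le G\le LI$ and $|F_x|+|F_N|\le L(1+|A|)$. These include the equations of mean curvature type $a^{ij}(x,N)A_{ij}=f(x,u,N)$, with no variational structure.
\item[(b)] Weingarten equations $g(\kappa)=f(x,u,N)$, $\kappa\in\Gamma$. Here $\Gamma$ is an open convex symmetric cone containing the positive cone. The function $g\in C^1(\Gamma)\cap C(\overline\Gamma)$ is symmetric, concave, homogeneous of degree one, positive in $\Gamma$ and zero on $\partial\Gamma$. Examples are $\sigma_k^{1/k}$ and $(\sigma_k/\sigma_l)^{1/(k-l)}$, $l<k$. We assume that $f\in C^1$, $f>0$, $f_z\ge0$ and that $f_x,f_N$ are bounded. The estimate does not depend on $\inf f$. The $\kappa_i$ may be the principal curvatures, or the eigenvalues of $WAW^T$ for a $C^1$ matrix $W(x,N)$ with $W,W^{-1},W_x,W_N$ bounded.
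\end{itemize}
Each of them may be combined with any of the following conditions, for $C^1$ data with $\partial_z\psi_0\ge0$:
\begin{itemize}
\item[(i)] $\ip{\ell(x)}{Du}=\psi_0(x,u)$, for any vector field with $\ip\ell\gamma>0$;
\item[(ii)] $u_\gamma=v\cos\theta(x)$, for any $0<\theta<\pi$;
\item[(iii)] $v^{q-1}u_\gamma=\psi_0(x,u)$, for any $q>0$.
\end{itemize}
\end{Rem}

Condition \eqref{B2} is the usual condition for uniqueness, but it is not assumed in \cite{MX}. For the mean curvature equation we can relax it and also drop \eqref{B3}. The next result therefore contains the gradient estimate of \cite{MX}.

\begin{Thm}\label{mc}
Let $\Omega$ be as in Theorem~\ref{main}. Let $u\in C^3(\Omega)\cap C^2(\overline\Omega)$, $|u|\le M_0$, solve $\Div(Du/v)=f(x,u)$ with the boundary condition \eqref{bc}. Suppose that $f\in C^1$, $f_z\ge0$ and $|f|+|f_x|\le L_1$, and that $\psi\in C^1$ satisfies \eqref{B1} and $\psi_z\ge-L_2$. Then $\sup_\Omega|Du|\le C(n,\Omega,M_0,L_1,L_2)$.
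\end{Thm}

Theorem~\ref{main} gives the following existence theorem.

\begin{Thm}\label{exist}
Let $\Omega$ be a smooth bounded domain. Let $a^{ij}(x,N)$ and $f(x,z,N)$ be smooth for $x\in\overline\Omega$, $z\in\R$, $N\in\overline{\mathbb S^n_+}$, with $(a^{ij})$ positive definite and $\inf f_z>0$. Let $\psi$ be smooth and satisfy \eqref{B1}--\eqref{B3} for each $M_0$. Then the problem
\[
a^{ij}(x,N)A_{ij}[u]=f(x,u,N)\ \text{ in }\Omega,\qquad u_\gamma=\psi(x,u,D'u)\ \text{ on }\partial\Omega
\]
has a unique solution $u\in C^\infty(\overline\Omega)$.
\end{Thm}

The proof of Theorem~\ref{main} also applies to flows, including the anisotropic mean curvature flow with any smooth elliptic anisotropy.

\begin{Thm}\label{flow}
Let $\Omega$ and $\psi$ be as in Theorem~\ref{main}, and let $F$ be as in Remark~\ref{examples}(a) with $|F|\le L(1+|A|)$. Suppose that $u\in C^{2,1}(\overline\Omega\times[0,T_0])$, $|u|\le M_0$, solves $u_t=vF(x,u,N,A[u])$ and \eqref{bc}. Then
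\[
|Du|\le C\big(1+\sup_\Omega|Du(\cdot,0)|\big)\exp\big(K\sup_t\osc_\Omega u(\cdot,t)\big),
\]
where $C$ and $K$ depend only on $n,\Omega,L,L_2$ and the rate in \eqref{B3}.
\end{Thm}

To prove Theorem~\ref{main} we compare two points of the graph. Two-point arguments with a concave modulus are familiar from Ishii--Lions \cite{IL}, and Andrews--Clutterbuck \cite{AC} used them for anisotropic flows. Our way of adapting the distance between the points to the boundary condition follows Barles \cite{B93,B99}. The adapted distance is unrelated to the equation and produces errors in it. The main observation is that, if the distance is compared with $e^{Ky}-1$, where $y$ is the difference of the heights, then the normals at the two extremal points differ by at most a multiple of the distance which is \emph{independent of $K$}. Moving the points vertically in opposite directions then gives a term that exceeds all errors by a factor of order $K^2$.

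Section 2 contains the notation, the adapted distance and the examples. Theorem~\ref{main} is proved in Section 3, using a lemma on matrices proved at the end of that section. Section 4 proves Theorem~\ref{mc}, and Section 5 proves Theorems~\ref{exist} and \ref{flow}.

\section{Preliminaries}

Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^3$ in a tubular neighborhood $U$ of $\partial\Omega$. We extend $\gamma$ to a compactly supported $C^2$ field on $\R^n$, with $|\gamma|\le1$ and $\gamma=Dd$ in $U$, and we write $\zeta'=\zeta-\ip\zeta\gamma\gamma$. We extend $\psi$ to all $x\in\R^n$ by making it constant along normals and multiplying by a nonnegative cutoff. This preserves \eqref{B1}--\eqref{B3}, after $L_2$ is multiplied by a constant depending on $\Omega$.

Write $N=(\hat N,N_{n+1})$. Then $S=I-\hat N\otimes\hat N/(1+N_{n+1})$, and
\[
T(N)\xi=(S\xi,\ip{Du}{S\xi})=(S\xi,-\ip{\hat N}{\xi})
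\]
is an isometry from $\R^n$ onto the tangent space $N^\perp$. It depends smoothly on $N$ in the \emph{closed} hemisphere.

In the next lemma $Y=(x,z,\tau)\in\R^n\times\R\times\R$, $h\in\R^n$ and $s=\ip{h}{\gamma(x)}$.

\begin{Lem}\label{dist}
Let $b(Y,q)$ be $L$-Lipschitz in $q\in\R^n$. Suppose that, for $|q|\le1$, it is bounded by $L$ and $L$-Lipschitz in $Y$. Then there are a function $\Phi_0(Y,h)$, positively homogeneous of degree one in $h$, and a constant $C=C(n,\Omega,L)$ with the following properties.
\begin{itemize}
\item[(1)] $\frac12|h|\le\Phi_0\le C|h|$, and the $C^{1,1}$ norm of $\Phi_0$ on $\{\frac12\le|h|\le2\}$ is at most $C$.
\item[(2)] $|\partial_z\Phi_0|+|\partial_\tau\Phi_0|\le C|s|$.
\item[(3)] If $x\in U$, $h\neq0$ and $q=D_h\Phi_0$, then
\[
\ip q\gamma-b(Y,q')=\Theta\,\frac{s}{|h|}\qquad\text{for some }\Theta\in[1,C].
\]
\end{itemize}
\end{Lem}

\begin{proof}
The function $b_1(Y,\omega)=b(Y,\omega'/\max\{1,|\omega|\})$ is bounded and Lipschitz in $V=(Y,\omega)$. With a standard mollifier $\phi$, put
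\[
E(V,s)=s\int b_1(V-s\eta)\phi(\eta)\,d\eta .
\]
Integration by parts gives
\[
E_V=\int b_1(V-s\eta)D\phi(\eta)\,d\eta,\qquad
E_s=\int b_1(V-s\eta)\big(\phi-\Div(\eta\phi)\big)\,d\eta .
\]
Hence $DE$ is Lipschitz, and $|E|+|E_V|+|E_s-b_1(V)|\le C|s|$. For a large constant $J\ge1$ define
\[
\Phi_0(Y,h)=\sqrt{|h|^2+J^2s^2}+|h|\,E\Big(Y,\frac h{|h|},\frac s{|h|}\Big).
\]
Properties (1) and (2) follow at once.

For (3), take $|h|=1$ and put $R=\sqrt{1+J^2s^2}\in[1,2J]$. With constants independent of $J$,
\[
q=\frac{h+J^2s\gamma}{R}+b(Y,h')\gamma+O(|s|).
\]
Since $R-1\le J|s|$, this gives $|q'-h'|\le CJ|s|/R$. Therefore
\[
\ip q\gamma-b(Y,q')=\big(1+J^2+O(J)\big)\frac sR ,
\]
and (3) holds once $J$ is large.
\end{proof}

\begin{proof}[Verification of Remark~\ref{examples}]
Case (a) is immediate. In case (b), extend $g$ by zero outside $\Gamma$ and let $F=g-f$. Concavity and homogeneity give $\sum g_j(\kappa)\mu_j\ge g(\mu)>0$ for all $\kappa,\mu\in\Gamma$. In particular $g_j\ge0$ and $\sum g_j\ge g(1,\dots,1)$. We claim that
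\begin{equation}\label{kor}
g_i\ge c\sum_j g_j\quad\text{if }\kappa_i<0 .
\end{equation}
Inequalities of this kind go back to \cite{K87}, and the following argument is Yuan's \cite{Yuan}. Order $\kappa_1\le\dots\le\kappa_n$, so that $g_1\ge\dots\ge g_n$. Let $m$ be the largest number of negative entries of a vector in $\Gamma$. Then $m<n$, and we may assume $m\ge1$. Fix $\mu\in\Gamma$ with $\mu_1,\dots,\mu_m<0$. Then $g_1|\mu_1|\le g_{m+1}\sum_{j>m}|\mu_j|$. Since $\kappa_i<0$ forces $i\le m$, \eqref{kor} follows.

If $W=I$, we diagonalize $A$ and obtain \eqref{F1} from
\[
\sum_i g_i\kappa_i^2e_i^2\ge c\T\sum_{\kappa_i<0}\kappa_i^2e_i^2\ge c\T\Big(\sum_{\kappa_i<0}\kappa_ie_i^2\Big)^2\ge c\T\ip{Ae}e^2 .
\]
In general let $\tilde A=WAW^T$ and $\tilde G=\partial g/\partial\tilde A$, so that $G=W^T\tilde GW$. Then \eqref{F1} follows from the same inequality for $\tilde A$ in the direction of $W^{-T}e$. Moreover $\T$ and $\tr(GA^2)$ are comparable to $\tr\tilde G$ and $\tr(\tilde G\tilde A^2)$. A derivative of $F$ in $x$ or $N$ equals $2\tr(\tilde G\,\partial W\,W^{-1}\tilde A)-\partial f$, so the Cauchy--Schwarz inequality gives \eqref{F2}.

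In (i) we have $\psi=(\psi_0-\ip\ell p)/\ip\ell\gamma$, and in (ii) we have $\psi=\cot\theta\sqrt{1+|p|^2}$. Both satisfy \eqref{B1}--\eqref{B3}. In (iii) the derivative of the left side with respect to $u_\gamma$ is at least $\min\{1,q\}v^{q-1}$, so we can solve for $u_\gamma$. The solution satisfies $\psi_z\ge0$ and $|\psi|+|\psi_x|+|\psi_z|+v|\psi_p|\le Cv^{1-q}$, with $v$ comparable to $1+|p|$. This again gives \eqref{B1}--\eqref{B3}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We use four positive constants, to be fixed in this order: $\alpha$ large, $\delta<1$ small, $K\ge1/\delta$ large, and $w_0$ small.

First we rescale the boundary condition. For $0<w\le1$ put
\[
\beta(x,z,w,q)=w\,\psi(x,z,q/w).
\]
By \eqref{B1}, $|\beta|+|\beta_x|+|\beta_z|\le L_2(1+|q|)$ and $|\beta_q|\le L_2$. By \eqref{B3}, $|\psi-\ip p{\psi_p}|\le\delta|p|+C_\delta$. So there is $w_\delta\in(0,1]$ such that
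\begin{equation}\label{betaw}
|w\beta_w|\le\delta(1+|q|)\quad\text{for }w\le w_\delta .
\end{equation}
Define $b(x,z,\tau,q)=\beta(x,z,\min\{e^{\tau/\delta},w_\delta\},q)$, with $z$ truncated to $[-M_0,M_0]$. It satisfies the hypotheses of Lemma~\ref{dist} with $L$ \emph{independent of $\delta$}. Let $\Phi_0$ be the function given by that lemma. Choose $\chi\in C^2_c(\R^n)$ with $|\chi|\le\frac14$ and $\chi=\alpha d$ near $\partial\Omega$, and set
\[
\Phi(Y,h)=\Phi_0(Y,h)-\chi(x)|h|\ \ge\ \tfrac14|h| .
\]

For two points $X_\pm=(x_\pm,z_\pm)$ of $\R^{n+1}$ write
\[
(h,y)=X_+-X_-,\qquad (\bar x,\bar z)=\tfrac12(X_++X_-),\qquad r=|h|,\qquad s=\ip h{\gamma(\bar x)} .
\]
Let $\epsilon=w_0K^{-1}e^{-K\osc u}$. Our auxiliary function is
\begin{equation}\label{Z}
\begin{gathered}
Z(X_+,X_-)=\Phi(Y,h)-\epsilon\,(e^{Ky}-1),\\
\text{where}\quad Y=(\bar x,\bar z,\delta\log w),\quad w=\epsilon Ke^{Ky}.
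\end{gathered}
\end{equation}
Note that $Y$ is an affine function of $(X_+,X_-)$.

We shall prove that $Z\ge0$ when both points lie on the graph of $u$. This gives $\epsilon K(u(x_+)-u(x_-))\le C|x_+-x_-|$, which is the theorem.

Suppose instead that $Z$ has a negative minimum over such pairs, attained at $X_\pm$. There $y>0$, and so
\begin{equation}\label{rw}
0<r\le\frac{4w}{K},\qquad w\le w_0 .
\end{equation}
All computations below are made at this pair. We have $D_{X_\pm}Z=\pm(q_\pm,-m_\pm)$, where
\begin{equation}\label{qm}
q_\pm=\Phi_h\pm\tfrac12\Phi_x,\qquad m_\pm=w-\delta K\Phi_\tau\mp\tfrac12\Phi_z .
\end{equation}
Let $C_1$ denote constants that depend only on $n,\Omega,L_2$, and not on $\alpha,\delta,K,w_0$. By Lemma~\ref{dist}(2) and \eqref{rw}, for small $\delta$,
\begin{equation}\label{mw}
|m_\pm-w|\le C_1\delta K|s|\le C_1\delta\,w\,\frac{|s|}r\le\frac w2 .
\end{equation}
We take $w_0$ so small that $2w_0\le w_\delta$ and $\alpha r\le\delta$. There are two cases.

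\medskip
{\bf Case 1.} One of the points $x_\pm$ lies on $\partial\Omega$. In this case the sign $\pm$ refers to that point.

The gradient of $Z$ as a function of $x_\pm$, with $z_\pm=u(x_\pm)$, is $\pm(q_\pm-m_\pm Du)$. Its tangential part vanishes and its inward normal part is nonnegative. Thus $m_\pm D'u=q'_\pm$, and \eqref{bc} reads $m_\pm u_\gamma=\beta(x_\pm,z_\pm,m_\pm,q_\pm')$. Since $z_-<\bar z<z_+$, condition \eqref{B2} gives
\begin{equation}\label{bd1}
\pm\big[\ip{q_\pm}\gamma-\beta(x_\pm,\bar z,m_\pm,q'_\pm)\big]\ge0,\qquad\gamma=\gamma(x_\pm).
\end{equation}

For small $w_0$, the segment from $x_+$ to $x_-$ lies in $U$ and in the region where $\chi=\alpha d$. We have $d(x_\pm)=0\le d(x_\mp)$, so Taylor's formula at $\bar x$ gives
\begin{equation}\label{bd2}
\pm s\le C_1r^2,\qquad |d(\bar x)|\le|s|+C_1r^2 .
\end{equation}
Let $q=D_h\Phi_0(Y,h)$. From \eqref{qm}, \eqref{bd2} and $\alpha r\le\delta$ we get
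\begin{equation}\label{bd3}
\Big|q_\pm-q\pm\frac{\alpha r}{2}\gamma(\bar x)\Big|\le C_1r+\alpha|d(\bar x)|\le C_1r+\delta\frac{|s|}r .
\end{equation}

In \eqref{bd1} we now replace $x_\pm$ by $\bar x$, also inside $\gamma$. This costs at most $C_1r$. We replace $m_\pm$ by $w$, which costs at most $C_1\delta|s|/r$ by \eqref{betaw} and \eqref{mw}. Then \eqref{bd3} and Lemma~\ref{dist}(3) give
\[
0\le\pm\Theta\frac sr-\frac{\alpha r}2+C_1r+C_1\delta\frac{|s|}r .
\]
By \eqref{bd2}, $\pm\Theta s\le-|s|+C_1r^2$. Hence
\[
0\le(C_1\delta-1)\frac{|s|}r+\Big(C_1-\frac\alpha2\Big)r .
\]
We fix $\alpha=2C_1+2$ and require $C_1\delta\le1$. Then Case 1 is impossible.

\medskip
{\bf Case 2.} Both points $x_\pm$ lie in $\Omega$.

From now on $C$ and $c$ are positive constants depending only on $n,\Omega,L_2$. They may involve $\alpha$, which is now fixed, but not $\delta$, $K$ or $w_0$. Let $N_\pm,S_\pm,A_\pm$ be the quantities \eqref{def} at $x_\pm$.

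\smallskip
{\bf Step 1: the first order conditions.} We have $Du(x_\pm)=q_\pm/m_\pm$. Put $a_\pm=|(q_\pm,m_\pm)|$, so that $v(x_\pm)=a_\pm/m_\pm$ and $N_\pm=(-q_\pm,m_\pm)/a_\pm$. By homogeneity, $\ip{\Phi_h}h=\Phi\ge r/4$ and $|\Phi_Y|\le Cr$. For small $w_0$ it follows that
\begin{equation}\label{qh}
\ip{q_\pm}h\ge\frac r8,\qquad\frac18\le a_\pm\le C .
\end{equation}
The terms of \eqref{qm} that contain $K$ or $w$ are the same at both points. So $|q_+-q_-|+|m_+-m_-|\le Cr$. With $T_\pm=a_\pm^{-1/2}T(N_\pm)$ we obtain
\begin{equation}\label{close}
|a_+-a_-|+|N_+-N_-|+|T_+-T_-|\le Cr .
\end{equation}

\smallskip
{\bf Step 2: the second order conditions.} We first bound $\Phi$ from above near $(Y,h)$. Write a small increment of $h$ as $jh+k$, with $j\in\R$ and $k\perp h$. By homogeneity,
\[
\Phi(\tilde Y,h+jh+k)=(1+j)\,\Phi\Big(\tilde Y,h+\frac k{1+j}\Big).
\]
Apply the $C^{1,1}$ bound to the last factor. We find that the left side exceeds the first order Taylor polynomial of $\Phi$ at $(Y,h)$ by at most
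\begin{equation}\label{taylor}
C\Big(r|\tilde Y-Y|^2+r|j|\,|\tilde Y-Y|+\frac{|k|^2}r\Big).
\end{equation}

Given $\xi_\pm\in\R^n$, let $X_\pm(t)$ be the point of the graph above $x_\pm+ta_\pm^{-1/2}S_\pm\xi_\pm$. At $t=0$,
\[
\dot X_\pm=T_\pm\xi_\pm,\qquad\ddot X_\pm=\big(0,\ m_\pm^{-1}\ip{A_\pm\xi_\pm}{\xi_\pm}\big).
\]
Put $Q=\ip{A_+\xi_+}{\xi_+}-\ip{A_-\xi_-}{\xi_-}$, and let $\dot k$ be the part of $\dot h$ orthogonal to $h$. Since $Z$ is minimal at $t=0$, \eqref{taylor} gives
\begin{equation}\label{Q1}
Q\le C\Big(r|\dot Y|^2+|\dot h||\dot Y|+\frac{|\dot k|^2}r\Big)-Kw\,\dot y^2 .
\end{equation}

The vector $(h,\ip{Du(x_+)}h)$ is tangent to the graph at $X_+$. Let $e\in\R^n$ be the unit vector for which $T_+e$ is a positive multiple of it. By \eqref{mw} and \eqref{qh}, $\ip{Du(x_+)}h\ge r/(12w)$. So the horizontal part of $T_+e$ is parallel to $h$ and has length at most $Cw$, while its vertical part is at least $c$. Write
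\[
\xi_+-\xi_-=\lambda e+\eta^\perp,\quad\eta^\perp\perp e,\qquad \Xi^2=|\xi_+|^2+|\xi_-|^2,\qquad\varrho=|\eta^\perp|+r\Xi .
\]
By \eqref{close}, $(\dot h,\dot y)=T_+\xi_+-T_-\xi_-=\lambda T_+e+O(\varrho)$. Therefore
\begin{gather*}
|\dot k|\le C\varrho,\qquad|\lambda|\le C(|\dot y|+\varrho),\\
|\dot h|\le C(w|\dot y|+\varrho),\qquad|\dot Y|\le C\Xi+\delta K|\dot y| .
\end{gather*}
We insert these bounds in \eqref{Q1}, and use Young's inequality and $r\le4w/K$:
\begin{align*}
Q&\le C\frac{\varrho^2}r+C\frac wK|\dot Y|^2-\frac34Kw\,\dot y^2\\
&\le C\frac{\varrho^2}r+C\frac wK\,\Xi^2+\Big(C\delta^2-\frac34\Big)Kw\,\dot y^2 .
\end{align*}
Now fix $\delta$ so that also $C\delta^2\le\frac14$. We have $\dot y^2\ge c\lambda^2-\varrho^2$, and $Kwr\le4w_0^2\le1$ for small $w_0$. Hence
\begin{equation}\label{Q2}
Q\le\frac Cr|\eta^\perp|^2-cKw\,\lambda^2+C\frac wK\,\Xi^2 .
\end{equation}

\smallskip
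{\bf Step 3: the equation.} We may assume $c\le1$ and $C\ge4$ in \eqref{Q2}. Put $\mu=cKw$ and $\rho=Cw/K$. Then $r\le\rho$, $\mu\le1/r$ and $\mu/\rho=cK^2/C$. Fix $K$ large, depending only on $n,\Omega,L_1,L_2$. By \eqref{close} and \eqref{Q2}, Lemma~\ref{matrix}(I) below applies, and \eqref{eq} cannot hold at both points. So Case 2 is impossible as well, and Theorem~\ref{main} is proved.\qed

\medskip
It remains to prove the lemma used in Step 3.

\begin{Lem}\label{matrix}
For each $C_0\ge1$ there is $\Lambda=\Lambda(n,\Omega,L_1,C_0)$ with the following property. Let $x_\pm\in\Omega$, $z_+\ge z_-$, $|e|=1$, and
\[
0<r\le\rho,\qquad\Lambda\rho\le\mu\le\frac1r,\qquad|x_+-x_-|+|N_+-N_-|\le C_0r .
\]
Suppose that for all $\xi_\pm\in\R^n$, with $\xi_+-\xi_-=\lambda e+\eta^\perp$ and $\eta^\perp\perp e$,
\begin{equation}\label{hyp}
\ip{A_+\xi_+}{\xi_+}-\ip{A_-\xi_-}{\xi_-}\le\frac{C_0}r|\eta^\perp|^2-\mu\lambda^2+\rho\,(|\xi_+|^2+|\xi_-|^2).
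\end{equation}
Put $F_\pm=F(x_\pm,z_\pm,N_\pm,A_\pm)$.

{\rm(I)} If $F_+=0$, then $F_->0$.

{\rm(II)} Suppose that $F\in C^1$, and that $\T>0$, \eqref{F1} and \eqref{F2} hold everywhere, with $|F|$ added to the left side of \eqref{F2}. If $|\omega-1|\le C_0r\le\frac12$, then $F_->\omega F_+$.
\end{Lem}

\begin{proof}
We construct a path from $A_+$ to a matrix below $A_-$, along which $F$ becomes positive. Let
\[
B=A_+-\rho I,\qquad P=\frac{C_0}r(I-e\otimes e)+\mu\,e\otimes e .
\]
Taking $\xi_-=0$ in \eqref{hyp} gives
\begin{equation}\label{BP}
B\le P-2\mu\,e\otimes e .
\end{equation}
Set $B_0=B$, and for $0<t\le\frac12$ define $B_t$ by
\[
\ip{B_t\xi}\xi=\max_\eta\Big\{\ip{B(\xi+\eta)}{\xi+\eta}-\frac1t\ip{P\eta}\eta\Big\}.
\]
If $\hat B=P^{-1/2}BP^{-1/2}$, then $\hat B\le I$ and $B_t=P^{1/2}\hat B(I-t\hat B)^{-1}P^{1/2}$. So $B_t$ is smooth on $[0,\frac12]$ and $\dot B_t=B_tP^{-1}B_t$. By \eqref{hyp}, $B_{1/2}\le A_-+\rho I$. By \eqref{BP},
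\[
\ip{B_te}e\le\max_\lambda\Big\{-\mu(1+\lambda)^2-\frac\mu t\lambda^2\Big\}=-\frac\mu{1+t}.
\]

Let $A_t=B_t+(1-4t)\rho I$, and take $\Lambda\ge6$. Then
\[
A_0=A_+,\qquad A_{1/2}\le A_-,\qquad\ip{A_te}e\le-\frac\mu2 .
\]
Since $\mu\le C_0/r$, we have $\frac12\big(\frac r{C_0}I+\frac1\mu e\otimes e\big)\le P^{-1}\le\frac1\mu I$. Consequently
\begin{align*}
\dot A_t&\ge\tfrac12A_tP^{-1}A_t-\rho^2P^{-1}-4\rho I\\
&\ge\frac r{4C_0}A_t^2+\frac1{4\mu}A_te\otimes A_te-5\rho I .
\end{align*}

Join $(x_+,N_+)$ to $(x_-,N_-)$ by a $C^1$ path $(x_t,N_t)$, $0\le t\le\frac12$, in $\Omega\times\mathbb S^n_+$, with speed at most $Cr$. Here and below $C=C(n,\Omega,L_1,C_0)$. Let $\phi(t)=F(x_t,z_+,N_t,A_t)$. At any zero of $\phi$, conditions \eqref{F1} and \eqref{F2} give
\begin{align*}
\phi'&\ge\frac r{4C_0}\tr(GA_t^2)+\Big(\frac\mu{16L_1}-5\rho\Big)\T-Cr\Big(\T+\sqrt{\T\tr(GA_t^2)}\Big)\\
&\ge\Big(\frac\mu{16L_1}-C\rho\Big)\T .
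\end{align*}
This is positive if $\Lambda$ is large. Since $\phi(0)=0$, it follows that $\phi>0$ on $(0,\frac12]$. The monotonicity of $F$ in $z$ and $A$ now gives $F_-\ge\phi(\frac12)>0$. This proves (I).

For (II), use $\phi(t)=F(x_t,z_+,N_t,A_t)-(1+2t(\omega-1))F_+$ instead. At a zero of $\phi$ we have $|F_+|\le2|F|$. So the extra term in $\phi'$ is at most $4C_0r|F|$ in size, and it is absorbed in the same way.
\end{proof}

\section{Proof of Theorem~\ref{mc}}

For the mean curvature equation an interior gradient estimate is available, and a one-point argument suffices. We work with the tangential gradient, as in \cite{LT} and \cite{Xu}. Let $\nabla$ and $\Delta$ be the gradient and the Laplacian of the graph. Thus $|\nabla\phi|=|SD\phi|$ and $\Delta\phi=\tr(S^2D^2\phi)-f\ip{Du}{D\phi}/v$. With $D_kf=f_{x_k}+f_zu_k$, the equation gives the standard identities
\begin{gather*}
\Delta u=\frac fv,\qquad\Delta\frac1v=-\frac{|A|^2}v-\frac{u_kD_kf}{v^2}\le\frac{L_1}v,\\
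\Delta u_k=\frac2v\ip{\nabla v}{\nabla u_k}+vD_kf .
\end{gather*}

At an interior maximum of $ve^{\lambda u}$ we have $e^{-\lambda u}\Delta e^{\lambda u}\le v\Delta(1/v)$, so $\lambda^2(1-v^{-2})\le(\lambda+1)L_1$. For large $\lambda$ this forces $v^2\le2$. Let $m=\max_{\partial\Omega}|D'u|$. By \eqref{bc} and \eqref{B1} we conclude that
\begin{equation}\label{vm}
\sup_\Omega v\le C(1+m).
\end{equation}
It remains to bound $m$, and we may assume $m\ge1$.

Put $c^{kl}=\delta_{kl}-\gamma^k\gamma^l$, $\zeta=D'u$ and $P=|\zeta|^2=c^{kl}u_ku_l$. On the strip $\{0\le d\le\mu_0\}\subset U$ consider
\[
\varphi=\log P+g(d),\qquad g(d)=-\frac1J\log\Big(1-\frac d{2\mu_0}\Big),
\]
where $J\ge1$ and $2J\mu_0\le1$. Then $0\le g\le\log2$, $g'\ge1/(2J\mu_0)\ge1$ and $g''=Jg'^2$. Let $x_0$ be a maximum point of $\varphi$. By \eqref{vm},
\begin{equation}\label{Pv}
P\ge\tfrac12m^2\ge cv^2\quad\text{at }x_0 .
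\end{equation}
In this section $c$ and $C$ do not depend on $J$ or $\mu_0$. We shall also use the identity
\begin{equation}\label{DP}
D^2u\,\zeta=\tfrac12DP+O(v^2).
\end{equation}

\medskip
{\bf Case 1.} $0<d(x_0)<\mu_0$. Let $E^2=c^{kl}\ip{\nabla u_k}{\nabla u_l}$. We first show that
\begin{equation}\label{full}
|SD^2u|\le C(E+v).
\end{equation}
For a unit vector $\xi$ in the hyperplane $S^{-1}(\gamma^\perp)$ we have $v|A\xi|=|SD^2u\,S\xi|\le E$. Since $\tr A=f$, it follows that $v|A|\le C(E+v)$. The vector $\eta=\gamma-u_\gamma\zeta/P$ is orthogonal to $Du$, so $S\eta=\eta$, and it is bounded by \eqref{Pv}. Hence $|SD^2u\,\gamma|\le v|A\eta|+CE$. This proves \eqref{full}.

Next,
\[
\tfrac12\Delta P=E^2+\zeta^k\Delta u_k+2u_l\ip{\nabla c^{kl}}{\nabla u_k}+\tfrac12u_ku_l\Delta c^{kl}.
\]
We use $|\nabla v|\le|SD^2u|$, $f_z\ge0$, \eqref{DP} and \eqref{full} to get
\[
\tfrac12\Delta P\ge E^2-C(E+v)\Big(\frac{|\nabla P|}v+v\Big)\ge-C\frac{|\nabla P|^2}{v^2}-Cv^2 .
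\]
At $x_0$ we have $\nabla\log P=-g'\nabla d$, $|\Delta d|\le C$ and $|\nabla d|^2=(1+P)/v^2\ge c$. Therefore
\[
0\ge\Delta\varphi\ge(cJ-C)g'^2 .
\]
We fix $J$ so large that this is impossible.

\medskip
{\bf Case 2.} $x_0\in\partial\Omega$. Differentiating \eqref{bc} in the tangential direction $\zeta$ gives
\[
\ip{D^2u\,\zeta}\gamma=\ip{\psi_x}\zeta+\psi_zP+\ip{\psi_p}{(D^2u\,\zeta)'}+O(v^2).
\]
Since $D'P(x_0)=0$, \eqref{DP} and the assumptions on $\psi$ show that $P_\gamma\ge-Cv^2$. Thus $0\ge\varphi_\gamma\ge-C+1/(2J\mu_0)$. We fix $\mu_0$ so small that this is impossible.

\medskip
{\bf Case 3.} $d(x_0)=\mu_0$. The interior gradient estimate \cite{GT,Wang} bounds $|Du(x_0)|$ in terms of $n,M_0,L_1$ and $\mu_0$. Now \eqref{Pv} bounds $m$, and \eqref{vm} finishes the proof.\qed

\section{The proofs of Theorems~\ref{exist} and \ref{flow}}

\begin{proof}[Proof of Theorem~\ref{exist}]
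For $0\le t\le1$ consider
\[
a^{ij}A_{ij}[u]=tf+(1-t)u\ \text{ in }\Omega,\qquad u_\gamma=t\psi(x,u,D'u)\ \text{ on }\partial\Omega .
\]
For $t=0$ the function $u=0$ is a solution. The linearized equation has a negative zeroth order coefficient, and the linearized boundary condition is oblique, with the right sign by \eqref{B2}. So solutions are unique, and the set of $t$ for which a solution exists is open.

For the height bound, choose $\phi\in C^\infty(\overline\Omega)$ with $\phi=0$ and $\phi_\gamma<-\max|\psi(\cdot,0,0)|$ on $\partial\Omega$. At a positive boundary maximum of $u-\phi$ we would have $D'u=0$ and
\[
t\psi(x,0,0)\le t\psi(x,u,0)=u_\gamma\le\phi_\gamma,
\]
which is false. At an interior maximum we have $Du=D\phi$ and $A[u]\le A[\phi]$, so $tf+(1-t)u\le C$ there. Since $\inf f_z>0$, this bounds $u$ from above. The function $u+\phi$ gives the lower bound in the same way.

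Theorem~\ref{main} now bounds $u$ in $C^1(\overline\Omega)$, uniformly in $t$. On this bounded range the equation is uniformly elliptic and the boundary condition is uniformly oblique. For such quasilinear problems with smooth data, a $C^1(\overline\Omega)$ bound implies a $C^{2,\alpha}(\overline\Omega)$ bound \cite{LT,L13}. So the set of admissible $t$ is also closed, and it contains $t=1$. The solution is smooth by Schauder theory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow}]
Define $Z$ by \eqref{Z}, with $\sup_t\osc u(\cdot,t)$ in place of $\osc u$. Require in addition that $4w_0\operatorname{Lip}u(\cdot,0)\le1$. At time $0$ and for $y>0$ we then have $\epsilon(e^{Ky}-1)\le w_0y\le r/4$, so $Z\ge0$ initially.

Suppose that $Z$ has a negative minimum over all times and all pairs of points on the graph. It occurs at a positive time. Case 1 of Section 3, and Steps 1 and 2 of Case 2, do not use the equation and so remain valid. In addition,
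\[
0\ge\partial_tZ=-m_+u_t(x_+)+m_-u_t(x_-)=-a_+F_++a_-F_- .
\]
By \eqref{qh} and \eqref{close}, this contradicts Lemma~\ref{matrix}(II) with $\omega=a_+/a_-$. Hence $Z\ge0$ at all times, and the estimate follows.
\end{proof}

\begin{Rem}
The exponential in Theorem~\ref{main} and the Lipschitz dependence of $F$ on $x$ are both needed, already for the mean curvature equation with $u_\gamma=0$. Let $0<\nu\le1$. Choose $k\ge0$ with compact support in $(0,1)$, such that $k(r)=1-|r-\frac12|^{1+\nu}$ near $r=\frac12$, and $k$ is smooth and less than $1$ elsewhere. In the unit ball define a radial function by $u_r/v=(1-\epsilon)k(r)$. Its mean curvature is $(1-\epsilon)(k'+(n-1)k/r)$, and $\sup|Du|$ is of order $\epsilon^{-1/2}$. If $\nu=1$, the mean curvature is uniformly smooth and $\osc u=O(|\log\epsilon|)$. If $\nu<1$, the mean curvature is bounded in $C^\nu$ and $\osc u$ stays bounded.
\end{Rem}

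\begin{Rem}
Theorem~\ref{main} is a global estimate, and we do not prove a local version. For the Weingarten equations of Remark~\ref{examples}(b), classical solvability would also require second derivative estimates, which are not addressed here.
\end{Rem}

\end{document}
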